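# The exact uniform error of approximations to rough stochastic PDEs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hairer, Maas and Weber proved that spatial approximations of vector-valued Burgers-type equations with multiplicative space-time white noise converge uniformly at rate $\varepsilon^{1/6-\kappa}$. Under their assumptions on the coefficients and the scheme, we identify the leading term of the error. For initial data of Hölder exponent above $1/2$, the uniform error is asymptotic to an explicit random multiple of $\sqrt{\varepsilon\log(1/\varepsilon)}$. The spectral Galerkin scheme is asymptotically optimal, including the constant, among all methods that use the same modes of the noise.

## 1. Introduction

### 1.1 Setting

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$ and let $W$ be a cylindrical Wiener process on $L^2(\mathbb T;\mathbb R^n)$. Let $F\in C^1(\mathbb R^n;\mathbb R^n)$, $G\in C^3(\mathbb R^n;\mathbb R^{n\times n})$ and $\theta\in C^2(\mathbb R^n;\mathbb R^{n\times n})$. We do not assume that $G$ is a gradient. As in [1], we normalise the viscosity to $1$ and consider the mild solution of
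$$du_\varepsilon=\big(\Delta_\varepsilon u_\varepsilon+F(u_\varepsilon)+G(u_\varepsilon)D_\varepsilon u_\varepsilon\big)dt+\theta(u_\varepsilon)H_\varepsilon\,dW,\qquad u_\varepsilon(0)=u^0_\varepsilon. \tag{1}$$
Here $\Delta_\varepsilon$ and $H_\varepsilon$ are the Fourier multipliers with symbols $-\lambda_k=-k^2f(\varepsilon k)$ and $h(\varepsilon k)$, and $D_\varepsilon u=\varepsilon^{-1}\int u(\cdot+\varepsilon z)\,\mu(dz)$. The assumptions are those of [1]:

* $f:\mathbb R\to[c_f,\infty]$ is even, $c_f>0$, $f(0)=1$, and $f$ is $C^1$ on an interval $[-\xi_0,\xi_0]$ with $0<\xi_0<1$. The variation of $\xi\mapsto e^{-t\xi^2f(\xi)}$ is bounded uniformly in $t>0$.
* $\mu$ is a finite signed measure with $\mu(\mathbb R)=0$, $\int z\,\mu(dz)=1$ and $\int|z|^{5/2}|\mu|(dz)<\infty$.
* $h$ is even and bounded, $h^2/f$ has bounded variation, and $h$ is twice differentiable at $0$ with $h(0)=1$, $h'(0)=0$.

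For a matrix $A$ put $G'(y)[A]^i=\sum_{j,l}\partial_jG^i_l(y)A^{jl}$, and set
$$\varpi(\xi)=\frac{h(\xi)^2}{f(\xi)}\int\frac{1-\cos\xi z}{\xi^2}\mu(dz),\qquad \Lambda=\frac1{4\pi}\int_{\mathbb R}\varpi,\qquad \bar F=F-\Lambda G'[\theta\theta^{\mathsf T}].$$
The limit of (1) is the rough path solution [1, 3] of
$$d\bar u=\big(\partial_x^2\bar u+\bar F(\bar u)+G(\bar u)\partial_x\bar u\big)dt+\theta(\bar u)\,dW,\qquad \bar u(0)=u^0. \tag{2}$$
Initial data are deterministic. Since solutions may blow up, we fix arbitrary $T>0$ and $R>|u^0|_\infty$ and put
$$\bar\tau=T\wedge\inf\{t:|\bar u(t)|_\infty\ge R\},\qquad \mathcal D=[0,\bar\tau]\times\mathbb T.$$

### 1.2 Previous results

Hairer, Maas and Weber [1, Theorem 1.5] proved uniform convergence in probability at rate $\varepsilon^{1/6-\kappa}$. They suggested that for multiplicative noise this "could be close to optimal" [1, Remark 1.7]. To my knowledge it is still the best rate in this generality.

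For *additive* noise, Hairer and Matetski [2] obtained $\varepsilon^{1/2-\kappa}$, assuming among other things that $G\in C^\infty$ and that $\mu$ has all moments. For $G\in C^3$ their argument again gives $1/6-\kappa$. The uniform rate $1/2-\kappa$ is also known for Galerkin approximations of the scalar Burgers equation with additive noise [4], and was recently obtained in all moments [5]. Lower bounds for $G=0$ go back to [6]. Two other recent results concern different problems: time discretisation with additive noise [7], and the sharp rate for the mollified KPZ equation in a space of distributions [8].

We use only the following qualitative consequence of [1, Theorem 1.5 and Section 2.3].

**Fact.** *There is $\beta_0\in[0.49,\frac12)$ such that the following holds for $u^0\in C^\beta$, $\beta>\beta_0$. Almost surely $\bar u$ is $0.46$-Hölder on $\mathcal D$ for the parabolic distance $|t-s|^{1/2}+|x-y|$. Every scheme (1) started from $u^0$ converges to the corresponding solution of (2), uniformly on $\mathcal D$, in probability.*

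### 1.3 New results

Let $S(t)=e^{t\partial_x^2}$ and $S_\varepsilon(t)=e^{t\Delta_\varepsilon}$. Define
$$\iota_\varepsilon(t)=S_\varepsilon(t)u^0_\varepsilon-S(t)u^0,\qquad \zeta_\varepsilon(t)=\int_0^t\big(S_\varepsilon(t-s)H_\varepsilon-S(t-s)\big)dW(s).$$
The notation $Z_\varepsilon=O_{\mathbb P}(a_\varepsilon)$ means $\lim_{A\to\infty}\limsup_{\varepsilon\to0}\mathbb P(|Z_\varepsilon|>Aa_\varepsilon)=0$. The error is $+\infty$ if $u_\varepsilon$ blows up by time $\bar\tau$.

**Theorem 1 (error expansion).** *Let $\beta\in(\beta_0,1)$ and $\gamma=\min(\beta,\frac12)$. Suppose that $u^0$ and $u^0_\varepsilon$ are bounded in $C^\beta$ and that $\mathfrak e:=\varepsilon^\gamma+|u^0_\varepsilon-u^0|_\infty\to0$. Then*
$$\sup_{\mathcal D}\big|u_\varepsilon-\bar u-\iota_\varepsilon-\theta(\bar u)\zeta_\varepsilon\big|=O_{\mathbb P}(\mathfrak e). \tag{3}$$
*Moreover, $\sup_{\mathcal D}|u_\varepsilon-\bar u|=O_{\mathbb P}(\mathfrak e^{1-\kappa})$ for every $\kappa>0$.*

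So for data in $C^{1/2-\kappa}$, as in [1], approximated for example by linear interpolation, the exponent $1/6$ improves to $1/2$. For smoother data we obtain exact asymptotics. Put
$$\varphi(\xi)=\int_0^\infty\big(h(\xi)e^{-s\xi^2f(\xi)}-e^{-s\xi^2}\big)^2ds,\qquad \varsigma_\varepsilon^2=\frac{\varepsilon}{2\pi}\sum_{k\ne0}\varphi(\varepsilon k).$$

**Theorem 2 (exact uniform error).** *Suppose in addition that $\beta>\frac12$ and $|u^0_\varepsilon-u^0|_\infty=O(\varepsilon^\beta)$. Then, with Euclidean and operator norms,*
$$\frac{\sup_{\mathcal D}|u_\varepsilon-\bar u|}{\sqrt{6\,\varepsilon\log(1/\varepsilon)}}-\varsigma_\varepsilon\max_{\mathcal D}|\theta(\bar u)|_{\rm op}\longrightarrow0\quad\text{in probability.}$$

We have $\varphi(\xi)\le C(1\wedge\xi^{-2})$ by (7) below, so $\varsigma_\varepsilon$ is bounded. If $h$ is continuous almost everywhere, then $\varsigma_\varepsilon^2\to\frac1{2\pi}\int\varphi$, and this limit is positive unless $f=h=1$ almost everywhere. When $f\equiv h\equiv1$ we have $\zeta_\varepsilon=0$ and the error is $O_{\mathbb P}(\sqrt\varepsilon)$. We do not claim that this last bound is sharp.

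The Galerkin scheme has $\varepsilon=1/N$, $f=h=1$ on $[-1,1]$, and $f=\infty$, $h=0$ elsewhere. By Theorem 2 its error is
$$\sqrt{\frac{3\log N}{\pi N}}\,\Big(\max_{\mathcal D}|\theta(\bar u)|_{\rm op}+o_{\mathbb P}(1)\Big).$$

**Corollary 3 (optimality).** *Let $u^0\in C^\beta$ with $\beta>\frac12$, and suppose that $\bar u$ exists on $[0,T]$ almost surely. Let $\hat u_N$ be any continuous random field that is measurable with respect to the modes $|k|\le N$ of $W$. For every $\vartheta>0$, with probability tending to $1$,*
$$\sup_{[0,T]\times\mathbb T}|\hat u_N-\bar u|\ge\sqrt{\frac{3\log N}{\pi N}}\Big(\max_{[0,T]\times\mathbb T}|\theta(\bar u)|_{\rm op}-\vartheta\Big).$$

These results also improve [2] for additive noise. They need only $G\in C^3$, remove the loss $\varepsilon^{-\kappa}$, and give a matching lower bound.

**Method.** We compare (1) with a much finer scheme, so no rough integrals appear. We decompose the nonlinearity over spatial scales, in the spirit of Bony's paralinearisation. At each scale the dangerous term is quadratic, and it splits into a martingale and a bracket. The bracket is small by antisymmetry, except at scale $\varepsilon$, where it produces $\Lambda$. The martingale part decorrelates in time, which we exploit in the spirit of stochastic sewing [9, 7]. The use of $L^p$ multiplier bounds comes from [1], and freezing the noise coefficient from [1, 3]. Theorem 2 and Corollary 3 are analogous to results of Müller-Gronbach [10] for SDEs.

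## 2. Linear estimates

Multiply $F,G,\theta$ by a smooth cutoff equal to $1$ on $\{|y|\le R+2\}$. This does not change the approximations until they leave the ball of radius $R+1$. It therefore preserves the Fact, and it suffices to prove the theorems for the modified approximations, which are global.

Throughout, $\alpha=9/20$ and $2\le p<\infty$. Constants in $\lesssim$ are independent of the mesh, the scale $r$ and the times. We write $|\cdot|_p$ for the norm of $L^p(\mathbb T)$, $\|\cdot\|_p$ for that of $L^p(\Omega\times\mathbb T)$, and $\delta_z\phi=\phi(\cdot+z)-\phi$.

For a field with $Z(0)=0$, let $|Z|_{b;t}$ be its pathwise parabolic $b$-Hölder seminorm on $[0,t]\times\mathbb T$, and let
$$[Z]_{b,p,t}=\sup_{s,s'\le t,\ z}\frac{\|Z(s',\cdot+z)-Z(s)\|_p}{(|s'-s|^{1/2}+|z|)^b}.$$
The Garsia–Rodemich–Rumsey inequality gives
$$\big\||Z|_{b';T}\big\|_{L^p(\Omega)}\lesssim[Z]_{b,p,T},\qquad 0<b'<b-3/p. \tag{4}$$

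A *difference operator at scale $r$* is an operator $L\phi=\int\phi(\cdot+rz)\,\nu(dz)$, where $\nu$ is a fixed real signed measure with $\nu(\mathbb R)=0$ and $\int(1+|z|)|\nu|(dz)<\infty$. Its symbol is $\hat\nu(rk)$, where $\hat\nu$ is bounded and Lipschitz and $\hat\nu(0)=0$. For $b\in[0,1]$,
$$|L\phi|_p\lesssim r^b\sup_z|z|^{-b}|\delta_z\phi|_p, \tag{5}$$
and likewise for $|\cdot|_\infty$ and $\|\cdot\|_p$.

Fix a smooth even $\chi$, supported in $(-\xi_0,\xi_0)$ and equal to $1$ on $[-\xi_0/2,\xi_0/2]$. Let $P_r$ have symbol $\chi(rk)$, so that $P_1\phi$ is constant. Then
$$1-P_r,\qquad L_r=-r\partial_rP_r,\qquad M_r=r\partial_xP_r$$
are difference operators at scale $r$.

**Lemma 4.** *Let $0<t\le2T$, $\varepsilon\le r\le1$, $0<b'<b<1$ and $|\phi|_{C^b}\le1$. Then:*

(a) $\|S_\varepsilon(t)\|_{p\to p}+t^{1/2}\|\partial_xS_\varepsilon(t)\|_{p\to p}+t\|\partial_tS_\varepsilon(t)\|_{p\to p}+t^{1/4}\|S_\varepsilon(t)\|_{2\to p}\lesssim1$.

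(b) $\|(S_\varepsilon-S)(t)\|_{p\to p}\lesssim\varepsilon t^{-1/2}$ *and* $\|P_r(S_\varepsilon-S)(t)\|_{p\to p}\lesssim\varepsilon/r$.

(c) $|\partial_xS_\varepsilon(t)\phi|_p\lesssim t^{(b-1)/2}$, $\ |P_r(S_\varepsilon-S)(t)\phi|_p\lesssim\varepsilon r^{b-1}$ *and* $|(S_\varepsilon-S)(t)\phi|_p\lesssim\varepsilon^b$.

(d) $|S_\varepsilon(t)\phi|_{C^{b'}}\lesssim1$ *and* $|\partial_xS_\varepsilon(t)\phi|_\infty\lesssim t^{(b'-1)/2}$.

*Proof.* By M. Riesz's theorem and summation by parts, the $L^p$ operator norm of a multiplier is controlled by the supremum plus the variation of its symbol.

(a) The symbol $\mathsf b_t(k)=e^{-t\lambda_k}\le e^{-c_ftk^2}$ has uniformly bounded variation. Since $\mathsf b_t=\mathsf b_{t/2}^2$ and $|k|(\mathsf b_{t/2}(k)+\mathsf b_{t/2}(k+1))\lesssim t^{-1/2}$,
$$\sum_k\mathsf b_t(k)+\sum_k|k|\,|\mathsf b_t(k+1)-\mathsf b_t(k)|\lesssim t^{-1/2}. \tag{6}$$
This handles $\partial_xS_\varepsilon$. The symbol $t\lambda_ke^{-t\lambda_k}$ is a Lipschitz function of $\mathsf b_{t/2}(k)$, which handles $\partial_tS_\varepsilon$. The last bound is Cauchy–Schwarz.

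(b) For real $|k|\le\xi_0/\varepsilon$ let $d(k)=e^{-tk^2f(\varepsilon k)}-e^{-tk^2}$. Since $f$ is $C^1$ there, $|d(k)|\lesssim\varepsilon|k|e^{-ctk^2}$ and $|d'(k)|\lesssim\varepsilon e^{-ctk^2}$ for some $c>0$. So $\chi(rk)d(k)$ has variation $\lesssim\varepsilon\min(r^{-1},t^{-1/2})$. The term $(1-P_\varepsilon)(S_\varepsilon-S)$ is bounded using (5) and (a). We record that, for all $k$ and all $t>0$,
$$|e^{-t\lambda_k}-e^{-tk^2}|\lesssim\min(1,\varepsilon|k|)\,e^{-ctk^2}. \tag{7}$$

(c) For the first bound, split $\phi=P_{\sqrt t}\phi+(1-P_{\sqrt t})\phi$ and use (a). For the second, write $\phi=P_1\phi+\int_0^1L_\rho\phi\,d\rho/\rho$. Since $L_\rho=P_{\rho/2}L_\rho$, part (b) gives the bound $\int_0^1\varepsilon(r\vee\rho)^{-1}\rho^{b-1}d\rho\lesssim\varepsilon r^{b-1}$. For the third, take $r=\varepsilon$ and use $|(1-P_\varepsilon)\phi|_p\lesssim\varepsilon^b$.

(d) We have $|\delta_zS_\varepsilon(t)\phi|_p\lesssim|z|^b$ and $|\partial_x^jS_\varepsilon(t)\phi|_p\lesssim t^{(b-j)/2}$ for $j=1,2$. Apply the Sobolev and Gagliardo–Nirenberg inequalities with $p$ large. ∎

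For a multiplier $K$ put
$$\mathsf n_t(K)=\|K\|_{p\to p}+t^{1/2}\|\partial_xK\|_{p\to p}+t^{1/4}\|K\|_{2\to p}.$$
A family of multipliers $(K(t))_{0<t\le T}$ has *order $a$* if $\mathsf n_t(K(t))\le t^{-a}$. Given a stopping time $\tau\le T$, write
$$K*Z(t)=\int_0^{t\wedge\tau}K(t-s)Z(s)\,ds.$$

**Lemma 5.** *Let $(\mathsf S,a_0)$ be $(S_\varepsilon,0)$ or $(\varepsilon^{-1/2}(S_\varepsilon-S),\frac14)$, and let $0<b\le1$. Then $[\mathsf S*Z]_{b,p,t}\lesssim\sup_K\sup_{s\le t}\|K*Z(s)\|_p$, where $K$ ranges over families of order $a_0+b/2$.*

*Proof.* We have $\delta_z(\mathsf S*Z)=(\delta_z\mathsf S)*Z$ and
$$\mathsf S*Z(s+\ell)-\mathsf S*Z(s)=(\mathsf S(\cdot+\ell)-\mathsf S)*Z(s)+(\mathbf 1_{(0,\ell]}\mathsf S)*Z(s+\ell).$$
We claim that these three kernels, divided by $|z|^b$ or $\ell^{b/2}$, have the stated order up to a constant. For $S_\varepsilon$ and $S$, Lemma 4(a) and the semigroup property bound their $\mathsf n_t$ norms by $1\wedge|z|t^{-1/2}$, $1\wedge\ell/t$ and $\mathbf 1_{t\le\ell}$ respectively. This proves the first case.

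In the second case, use $(S_\varepsilon-S)(t)=(S_\varepsilon-S)(t/2)\,(S_\varepsilon+S)(t/2)$. The first and third bounds gain a factor $1\wedge\varepsilon t^{-1/2}$. The second becomes $\min(\varepsilon t^{-1/2},1,\ell/t)\le\varepsilon^{1/2}t^{-1/4}(\ell/t)^{b/2}$. ∎

To close Gronwall arguments we use $\mathcal I_t(g)=(\int_0^tg^{100})^{1/100}$. By Hölder's inequality, for $g,a,a'\ge0$,
$$\int_0^t(t-s)^{-a}s^{-a'}g(s)^j\,ds\lesssim\mathcal I_t(g)^j\qquad\text{if }\begin{cases}j=1,\ a+a'\le0.98,\text{ or}\\ j=2,\ a+a'\le0.95.\end{cases} \tag{8}$$

Let $\mathsf K_s$ be convolution with a function $k_s$, let $a$ be an adapted matrix field, and let $A$ be a deterministic bounded operator on $L^2$. The Burkholder–Davis–Gundy, Minkowski and Young inequalities give
$$\Big\|\int_0^{t'}\mathsf K_{t-s}\,a(s)A\,dW(s)\Big\|_p^2\lesssim\int_0^{t'}|k_{t-s}|_2^2\,\|a(s)\|_p^2\,ds,\qquad t'\le t. \tag{9}$$
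The same bound holds for the square root of the quadratic variation in $t'$, and for that quantity it also holds with $p=\infty$.

Put
$$m_r(s)=s^{-1/2}\min(1,r^2/s),\qquad \varrho_r(\ell)=(1+\ell/r^2)^{1/4},$$
so that $\int_\ell^\infty m_r\lesssim r\varrho_r(\ell)^{-2}$. Let $L$ be a difference operator at scale $r$. By Parseval, the kernels of $LS_\varepsilon(s)$, $S_\varepsilon(s+r^2)-S_\varepsilon(s)$ and $\mathbf 1_{s\le r^2}S_\varepsilon(s)$ all satisfy $|k_s|_2^2\lesssim m_r(s)$. Also $m_r(s)\le r^{2\alpha}s^{-0.95}$. Hence $Z(t)=\int_0^tS_\varepsilon(t-s)a(s)A\,dW(s)$ satisfies
$$[Z]_{1/2,p,T}\lesssim\sup_s\|a(s)\|_p,\qquad [Z]_{\alpha,p,t}\lesssim\mathcal I_t(\|a\|_p). \tag{10}$$

## 3. Decomposition of the nonlinearity

### 3.1 Stopping

Drop the index $\varepsilon$ from $u_\varepsilon$ and write $u=I+\Psi+v$. Here $I(t)=S_\varepsilon(t)u^0_\varepsilon$, $\Psi$ is the stochastic convolution, and $v$ is the convolution of $S_\varepsilon$ with
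$$\mathcal N=F(u)+G(u)D_\varepsilon u.$$
In Sections 3–6, $\tau\le T$ is a stopping time such that, for a constant $R_1$,
$$|\Psi|_{0.46;\tau}+|v|_{0.46;\tau}\le4R_1\quad\text{a.s.} \tag{S1}$$
Implicit constants may depend on $R_1$. We switch off the forcing after $\tau$. That is, with $\sigma=\mathbf 1_{t\le\tau}\theta(u)$ we redefine
$$\Psi(t)=\int_0^tS_\varepsilon(t-s)\sigma(s)H_\varepsilon\,dW(s),\qquad v=S_\varepsilon*\mathcal N,\qquad y=I+v,\qquad u=y+\Psi.$$
Nothing changes on $[0,\tau]$, and afterwards the fields evolve by $S_\varepsilon$. By Lemma 4(d), almost surely,
$$|u(t)|_{C^\alpha}+|\Psi(t)|_{C^\alpha}+|y(t)|_{C^\alpha}\lesssim1,\qquad t\le T. \tag{11}$$

### 3.2 Scales

Let $B(\cdot)[A]=G'(\cdot)[A-A^{\mathsf T}]$. The chain and product rules give
$$-r\partial_r\big(G(P_ru)\partial_xP_ru\big)=\partial_x\big(G(P_ru)L_ru\big)+B(P_ru)\big[r^{-1}L_ru\otimes M_ru\big]=:\mathcal N_r.$$
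Define two difference operators at scale $\varepsilon$:
$$V=1-P_\varepsilon,\qquad J\phi=\int\mu(dz)\int_0^z\phi(\cdot+\varepsilon z')\,dz'-P_\varepsilon\phi.$$
Then $D_\varepsilon=\partial_xP_\varepsilon+\partial_xJ$, so
$$G(u)D_\varepsilon u=G(P_\varepsilon u)\partial_xP_\varepsilon u+G(P_\varepsilon u)\partial_xJu+\big(G(u)-G(P_\varepsilon u)\big)D_\varepsilon u.$$
Using $\partial_xP_1u=0$ and Taylor's formula, we obtain
$$\mathcal N=F(u)+\int_\varepsilon^1\mathcal N_r\frac{dr}r+\mathcal N^*, \tag{12}$$
where
$$\mathcal N^*=\partial_x\big(G(P_\varepsilon u)Ju\big)+G'(P_\varepsilon u)\big[\varepsilon^{-1}Vu\otimes\varepsilon D_\varepsilon u-\varepsilon^{-1}M_\varepsilon u\otimes Ju\big]+\mathrm{Rem}$$
and $|\mathrm{Rem}|\lesssim|Vu|^2|D_\varepsilon u|$.

### 3.3 Quadratic terms

Every quadratic term above has the form $r^{-1}Lu\otimes Mu$, with $L,M$ difference operators at a scale $r\in[\varepsilon,1]$. For fixed $(t,x)$, the process
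$$\mathsf m_L(s)=\big(LS_\varepsilon(t-s)\Psi(s)\big)(x),\qquad 0\le s\le t,$$
is a continuous martingale ending at $L\Psi(t,x)$. Define
$$Q(s;t)=r^{-1}\big(\mathsf m_L(s)\otimes\mathsf m_M(s)-\langle\mathsf m_L,\mathsf m_M\rangle_s\big),\qquad C(t)=r^{-1}\langle\mathsf m_L,\mathsf m_M\rangle_t,$$
$$Y=r^{-1}\big(Ly\otimes M\Psi+L\Psi\otimes My+Ly\otimes My\big).$$
Then
$$r^{-1}Lu(t)\otimes Mu(t)=Q(t;t)+C(t)+Y(t). \tag{13}$$

For a martingale write $\mathsf m^\sharp=|\mathsf m|+\langle\mathsf m\rangle^{1/2}$. By (S1) and Lemma 4(d), $|\mathsf m_L(s)|\lesssim\min(r^\alpha,r(t-s)^{(\alpha-1)/2})$. Together with (9), this gives
$$\|\mathsf m_L^\sharp(s)\|_\infty\lesssim r^\alpha\varrho_r(t-s)^{-1},\qquad\|\mathsf m_L^\sharp(s)\|_p\lesssim r^{1/2}\varrho_r(t-s)^{-1}. \tag{14}$$
Since $|Q|\lesssim r^{-1}\mathsf m_L^\sharp\mathsf m_M^\sharp$,
$$\|Q(s;t)\|_\infty\lesssim r^{-1/10}\varrho_r(t-s)^{-2},\qquad\|Q(s;t)\|_p\lesssim\varrho_r(t-s)^{-2},\qquad\|C(t)\|_\infty\lesssim1. \tag{15}$$

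## 4. The martingale part and the bracket

**Lemma 6.** *Let $0<r\le1$ and $1/p=1/q_1+1/q_2$ with $q_i\in[p,\infty]$. Let $\Phi$ be a bounded adapted field. For each $(t,x)$, let $s\mapsto\mathsf Q(s;t)(x)$ be a martingale on $[0,t]$ starting at $0$. Suppose that for $s\le t$,*
$$\|\mathsf Q(s;t)\|_{q_1}\le A_1(t)\varrho_r(t-s)^{-2},$$
$$r^{1/2}\|\Phi(t)\|_{q_2}\le A_2(t),\qquad\|\Phi(t)-\Phi(s)\|_{q_2}\le A_2(t)\varrho_r(t-s).$$
*Then for $Z(t)=\Phi(t)\mathsf Q(t;t)$ and every $K$ of order $3/8$,*
$$\|K*Z(t)\|_p^2\lesssim\int_0^t(t-s)^{-3/4}A_1(s)^2A_2(s)^2\,ds.$$

*Proof.* For $t$ in the block $[jr,(j+1)r)$, let $t^*=(j-1)_+r$ and $\bar Z(t)=\mathbb E[Z(t)\mid\mathcal F_{t^*}]$. Put $t_0=t$ and $t_i=\max(t^*,t-2^ir^2)$ for $i\ge1$. Telescoping $\Phi(t)$ and using the martingale property,
$$\bar Z(t)=\Phi(t^*)\mathsf Q(t^*;t)+\sum_{i:\,t_i>t^*}\mathbb E\big[(\Phi(t_i)-\Phi(t_{i+1}))\mathsf Q(t_i;t)\mid\mathcal F_{t^*}\big].$$
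The $i$-th summand has norm $\lesssim A_2(t)2^{i/4}A_1(t)2^{-i/2}$. The first term vanishes if $t^*=0$. Otherwise $r\le t-t^*\le2r$, and its norm is $\lesssim A_2(t)r^{-1/2}A_1(t)r^{1/2}$. Therefore
$$\|\bar Z(t)\|_p+r^{1/2}\|Z(t)-\bar Z(t)\|_p\lesssim A_1(t)A_2(t).$$
The required bound for $K*\bar Z$ follows by Cauchy–Schwarz.

Now fix $(t,x)$ and let $g(s)=\mathbf 1_{s<t}\big(K(t-s)(Z-\bar Z)(s)\big)(x)$. The integrals of $g$ over the even blocks form a martingale difference sequence, and so do those over the odd blocks. The integral over any part of a block is at most $(r\int_{\rm block}|g|^2)^{1/2}$. Burkholder's maximal inequality therefore gives
$$\mathbb E\sup_{t'\le t}\Big|\int_0^{t'}g\Big|^p\lesssim\mathbb E\Big(r\int_0^t|g|^2\Big)^{p/2}.$$
Take $t'=t\wedge\tau$, integrate in $x$, and apply Minkowski's inequality. ∎

Write $\|\cdot\|_{p,2}$ for the norm of $L^p(\Omega;L^2(\mathbb T))$. If $L,M$ have symbols $\hat\nu_1(rk),\hat\nu_2(rk)$, set
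$$c_{L,M}(t)=\frac1{2\pi r}\sum_k\operatorname{Re}\big(\hat\nu_1\overline{\hat\nu_2}\big)(rk)\,h(\varepsilon k)^2\int_0^te^{-2s\lambda_k}ds.$$

**Lemma 7.** *Let $b\in\{\alpha,\gamma\}$ and suppose that $\|\delta_zu(t)\|_p\lesssim|z|^b$.*

(a) *If also $\|u(t)-u(s)\|_p\lesssim(|t-s|^{1/2}+\varepsilon)^b$, then*
$$\big\|\mathbf 1_{t\le\tau}\big(C(t)-c_{L,M}(t)\,\theta\theta^{\mathsf T}(u(t))\big)\big\|_{p,2}\lesssim r^b.$$

(b) *If $(L,M)=(L_r,M_r)$, then $\|C(t)-C(t)^{\mathsf T}\|_{p,2}\lesssim\varepsilon r^{b-1}+\varepsilon^{3/5}$.*

*Proof.* Fix $0<s\le T$ and put $\rho=r\vee\sqrt s$. Let $k_1,k_2$ be the kernels of $LS_\varepsilon(s)$ and $MS_\varepsilon(s)$, and let $\kappa_1,\kappa_2$ be their symbols. For a multiplier $\mathsf H$ with bounded real even symbol $\mathfrak h$, and scalar functions $a_1,a_2$, define
$$\mathcal B_s(a_1,a_2)(x)=\big\langle k_1(x-\cdot)a_1,\ \mathsf H[k_2(x-\cdot)a_2]\big\rangle_{L^2}.$$
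With $\mathsf H=H_\varepsilon^2$ we have
$$C^{jl}(t)=r^{-1}\sum_i\int_0^t\mathcal B_s\big(\sigma^j_i(t-s),\sigma^l_i(t-s)\big)\,ds.$$
Take $a_1,a_2$ to be these entries of $\sigma$, and write $a_i=a_i(x)+a_{i,x}$. This splits $\mathcal B_s$ into the frozen term $a_1(x)a_2(x)\langle k_1,\mathsf Hk_2\rangle$, two linear terms, and the quadratic term $\mathcal B_s(a_{1,x},a_{2,x})$.

We have $\sup|\kappa_i|\lesssim r/\rho$ and $\sum|\kappa_i|\lesssim(r/\rho)s^{-1/2}$. By (6), the variation of $\kappa_i$ is $\lesssim rs^{-1/2}$. Hence, for $i,i'\in\{1,2\}$ and $j\in\mathbb Z$,
$$\sup|\kappa_{i'}|\sum_k|\kappa_i(k+j)-\kappa_i(k)|\lesssim m_r(s)\min(1,|j|\rho). \tag{16}$$
We also use the following consequence of Parseval's identity, valid for every $\rho'>0$:
$$\sum_j\min(1,|j|\rho')^2|\hat\phi(j)|^2\asymp\frac1{\rho'}\int_0^{\rho'}|\delta_z\phi|_2^2\,dz. \tag{17}$$

*Linear terms.* One of them is the bounded factor $a_2(x)$ times $\int k_1(z)\,\mathsf Hk_2(z)\,\delta_{-z}a_1(x)\,dz$, and the other is symmetric. This integral is a Fourier multiplier applied to $a_1$. By (16), its symbol at $j$ is $\lesssim\mathfrak h_*m_r(s)\min(1,|j|\rho)$, where $\mathfrak h_*$ is the supremum of $|\mathfrak h|$ on the supports of the $\kappa_i$. By (17), the linear terms have $\|\cdot\|_{p,2}$ norm $\lesssim\mathfrak h_*m_r(s)\rho^b$.

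*Quadratic term.* For $|z|\le\pi$ we have $|z|^{2\alpha}\lesssim\sum_{j\ge1}j^{-1-2\alpha}|e^{\mathrm ijz}-1|^2$. So (11), Parseval and (16) give
$$|k_i(x-\cdot)a_{i,x}|_2^2\lesssim m_r(s)\sum_{j\ge1}j^{-1-2\alpha}\min(1,j\rho)\lesssim m_r(s)\rho^{2\alpha}.$$
The quadratic term obeys the same bound.

Note that $r^{-1}\int_0^Tm_r(s)\rho^{b'}ds\lesssim r^{b'}$ for $0\le b'<1$. In the frozen term, replacing $\sigma(t-s)$ by $\theta(u(t))$ on $\{t\le\tau\}$ costs at most a constant times $m_r(s)\rho^b$. This proves (a).

For (b), the contribution of $\mathsf H=1$ is a symmetric matrix, so we may take $\mathsf H=H_\varepsilon^2-1$. Then $|\mathfrak h(k)|\lesssim\min(1,\varepsilon|k|)^2$. The frozen term is also symmetric. The $\kappa_i$ are supported in $|k|\le1/r$, so the linear terms contribute $\lesssim(\varepsilon/r)^2r^b\le\varepsilon r^{b-1}$.

For $|z|\le\varepsilon$, the support property and (11) give
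$$\big|\delta_z\big(k_i(x-\cdot)a_{i,x}\big)\big|_2\lesssim m_r(s)^{1/2}(\varepsilon/r+\varepsilon^\alpha).$$
By Cauchy–Schwarz and (17) with $\rho'=\varepsilon$, this is a second bound for the quadratic term. Its total contribution is thus $\lesssim\min\big(r^{2\alpha},(\varepsilon/r)^2+\varepsilon^{2\alpha}\big)$. Distinguishing $r\le\varepsilon^{2/3}$ from $r>\varepsilon^{2/3}$ shows that this is $\lesssim\varepsilon^{3/5}$. ∎

## 5. A priori bounds and consistency

**Proposition 8.** *Under (S1), $[v]_{1,p,T}\lesssim1$, and $\|K*\mathcal N(t)\|_p\lesssim1$ for every $K$ of order $5/8$.*

*Proof.* Let $\mathcal A(t)=1+[v]_{1,p,t}$. This is finite, because $\mathcal N$ is bounded for fixed $\varepsilon$. By Lemma 4(a,c) and (10), for $s\le t$,
$$\begin{gathered}\|\delta_zu(t)\|_p\lesssim\mathcal A(t)|z|^\gamma,\qquad\|\delta_zy(t)\|_p\lesssim\mathcal A(t)|z|\,t^{-1/3},\\ \|u(t)-u(s)\|_p\lesssim\mathcal A(t)(|t-s|^{1/2}+\varepsilon)^\gamma.\end{gathered} \tag{18}$$
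For the time increments of $I$ we compared $S_\varepsilon$ with $S$. We now apply $K*$ to each term in (12) and (13), with $r=\varepsilon$ for the terms of $\mathcal N^*$.

* *Bounded terms.* $F(u)$, $\mathrm{Rem}$ and the brackets in $\mathcal N^*$ are bounded, by (11) and (15).
* *Total derivatives $\partial_xZ$.* Here $|Z|_\infty\lesssim r^\alpha$ and $|\partial_xZ|_\infty\lesssim r^{\alpha-1}$. Hence
$$|K(s)\partial_xZ|_p\lesssim s^{-5/8}\min(s^{-1/2}r^\alpha,r^{\alpha-1})\le s^{-23/24}r^{\alpha-1/3}.$$
* *Terms $Y$.* By (11) and (18), $\|Y(s)\|_p\lesssim r^\alpha s^{-1/3}\mathcal A(s)$. By (8) they contribute $\lesssim r^\alpha\mathcal I_t(\mathcal A)$.
* *The bracket in $\mathcal N_r$.* Use Lemma 7(b) with $b=\alpha$, and $\|K(s)\|_{2\to p}\le s^{-7/8}$. The contribution is $\lesssim\varepsilon r^{\alpha-1}+\varepsilon^{3/5}$.
* *Terms $Q$.* The part $\mathbf 1_{(0,r]}K$ contributes $\lesssim r^{3/8}$, by (15). The family $r^{1/4}\mathbf 1_{(r,T]}K$ has order $3/8$. By (15) and (18), Lemma 6 applies to $\Phi=B(P_ru)$ or $G'(P_ru)$ with $(q_1,q_2)=(\infty,p)$, $A_1\lesssim r^{-1/10}$ and $A_2\lesssim r^\gamma\mathcal A$. So this part contributes $\lesssim r^{\gamma-7/20}\mathcal I_t(\mathcal A)$.

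Integrating against $dr/r$ gives $\|K*\mathcal N(t)\|_p\lesssim1+\mathcal I_t(\mathcal A)$. A family of order $1/2$ has order $5/8$ up to a constant, so Lemma 5 gives $\mathcal A(t)\lesssim1+\mathcal I_t(\mathcal A)$. Apply Gronwall's lemma to $\mathcal A^{100}$. ∎

From now on (18) holds for every $p$ with $\mathcal A\lesssim1$. Put $\mathcal N^\circ=\mathcal N^*+\Lambda G'(u)[\theta\theta^{\mathsf T}(u)]$, so that
$$\mathcal N=\bar F(u)+\int_\varepsilon^1\mathcal N_r\frac{dr}r+\mathcal N^\circ.$$

**Proposition 9.** *For $K$ of order $3/8$ and $\varepsilon\le r\le1$, we have $\|K*\mathcal N_r(t)\|_p\lesssim r^\gamma$ and $\|K*\mathcal N^\circ(t)\|_p\lesssim\varepsilon^\gamma$.*

*Proof.* We now use moments in place of almost sure bounds. The total derivatives $\partial_xZ$ have $\|Z\|_p\lesssim r^\gamma$, and $\|\partial_xK(s)\|_{p\to p}\le s^{-7/8}$. Hölder's inequality gives $\|Y(s)\|_p\lesssim r^\gamma s^{-1/3}$. Since $\|Vu\|_{3p}^2\lesssim\varepsilon+\|Vy\|_{3p}\lesssim\varepsilon s^{-1/3}$ at time $s$, it also gives $\|\mathrm{Rem}(s)\|_p\lesssim\varepsilon^\gamma s^{-1/3}$. For the terms $Q$ use Lemma 6 with $q_1=q_2=2p$, $A_1\lesssim1$ and $A_2\lesssim r^\gamma$. For the bracket in $\mathcal N_r$ use Lemma 7(b) with $b=\gamma$.

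The brackets in $\mathcal N^*$ remain. By Lemma 7(a) and $\|Vu\|_p\lesssim\varepsilon^\gamma$, on $\{s\le\tau\}$ their contribution equals
$$c^*(s)\,G'(u)[\theta\theta^{\mathsf T}(u)],\qquad c^*=c_{V,\varepsilon D_\varepsilon}-c_{M_\varepsilon,J},$$
up to $O(\varepsilon^\gamma)$ in $\|\cdot\|_{p,2}$. Write $\hat\mu(\xi)=\int e^{\mathrm i\xi z}\mu(dz)=\mathrm i\xi g(\xi)$. The symbols of $V,\varepsilon D_\varepsilon,M_\varepsilon,J$ at $\xi=\varepsilon k$ are $1-\chi$, $\hat\mu$, $\mathrm i\xi\chi$ and $g-\chi$. Moreover
$$\operatorname{Re}\big[(1-\chi)\overline{\hat\mu}-\mathrm i\xi\chi\,\overline{(g-\chi)}\big]=\operatorname{Re}\hat\mu=-\int(1-\cos\xi z)\,\mu(dz).$$
Therefore
$$c^*(s)=-\frac\varepsilon{4\pi}\sum_{k\ne0}\varpi(\varepsilon k)(1-e^{-2s\lambda_k}).$$
The function $\varpi$ has bounded variation and is $O(1\wedge\xi^{-2})$. Comparing the sum with the integral gives $|c^*(s)+\Lambda|\lesssim\min(1,\varepsilon s^{-1/2})\le\varepsilon^{1/2}s^{-1/4}$, which suffices. ∎

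## 6. Comparison with a finer scheme

Let $\tilde u$ solve (1) with mesh $\eta\le\varepsilon$, with $f\equiv h\equiv1$, with the central difference $(\phi(\cdot+\eta)-\phi(\cdot-\eta))/2\eta$, with reaction term $\bar F$, and with initial value $u^0$. Its correction constant is $0$, so its limit as $\eta\to0$ is also $\bar u$. Tildes denote the objects attached to this scheme. All bounds below are uniform in $\eta$.

Assume that both schemes satisfy (S1) with the same $\tau$, and that
$$|v|_{0.95;\tau}\le R_2,\qquad|\tilde v|_{0.95;\tau}\le R_2\quad\text{a.s.} \tag{S2}$$
Stop both schemes as in Section 3.1. Constants may now also depend on $R_2$. Lemma 4(d), interpolation, and the usual heat semigroup bounds give, almost surely,
$$|\delta_zy(t)|_\infty+|\delta_z\tilde y(t)|_\infty\lesssim|z|^{9/10}t^{-1/4},\qquad|\tilde u(t)-\tilde u(s)|_\infty\lesssim|t-s|^{\alpha/2}. \tag{19}$$

Let $U=1-S(\varepsilon^2)$. Since $|h(\xi)-1|\lesssim1\wedge\xi^2$, we can write $H_\varepsilon-1=U\Gamma$ with $\Gamma$ bounded on $L^2$ uniformly in $\varepsilon$. Then $\Psi-\tilde\Psi=\Xi[\tilde\sigma]+\Theta$, where
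$$\begin{aligned}\Xi[a](t)&=\int_0^t(S_\varepsilon-S)(t-s)\,aH_\varepsilon\,dW+\int_0^tUS(t-s)\,a\Gamma\,dW,\\ \Theta(t)&=\int_0^tS_\varepsilon(t-s)(\sigma-\tilde\sigma)H_\varepsilon\,dW+\int_0^tS(t-s)(\tilde\sigma U-U\tilde\sigma)\Gamma\,dW.\end{aligned} \tag{20}$$
Note that $\Xi[\mathrm{Id}]=\zeta_\varepsilon$, and that the symbols of both kernels in $\Xi$ satisfy the bound (7).

The commutator $(\tilde\sigma U-U\tilde\sigma)\phi$ is the average of $(\delta_z\tilde\sigma)\,\phi(\cdot+z)$ over a centred Gaussian $z$ of variance $2\varepsilon^2$. By (18), the last integral in (20) is therefore an average of integrals of the form (9), whose coefficients have average norm $\lesssim\varepsilon^\gamma$.

Put
$$w=u-\tilde u=\iota_\varepsilon+\Xi[\tilde\sigma]+\Theta+(v-\tilde v),\qquad\mathcal E_p(t)=\mathfrak e+[\Theta]_{\alpha,p,t}+[v-\tilde v]_{3/4,p,t}.$$
The quantity $\mathcal E_p(T)$ is finite by (10) and Proposition 8.

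**Proposition 10.** *For every $p$, $\mathcal E_p(T)\lesssim\mathfrak e$.*

*Proof.* **Step 1: linear bounds.** Let $\varepsilon\le r\le1$, $0\le s\le t$, $2\le q<\infty$ and $L\in\{L_r,M_r\}$. Write $\iota_\varepsilon=S_\varepsilon(u^0_\varepsilon-u^0)+(S_\varepsilon-S)u^0$. Lemma 4 and the factorisation of $S_\varepsilon-S$ used in Lemma 5 give
$$|\iota_\varepsilon(t)|_q+t^{1/2}|\partial_x\iota_\varepsilon(t)|_q\lesssim\mathfrak e,\qquad|P_r(\iota_\varepsilon(t)-\iota_\varepsilon(s))|_q\lesssim\varepsilon r^{\gamma-1}+\mathfrak e\,\frac{t-s}t.$$
Here $(t-s)/t\le r^{1/5}t^{-1/10}\varrho_r(t-s)$. By (7) and (9), $\|\Xi[\tilde\sigma]\|_q\lesssim\varepsilon^{1/2}$, while $P_r\Xi[\tilde\sigma]$ and $L\Xi[\tilde\sigma]$ have norm $\lesssim\varepsilon r^{-1/2}$. Set
$$e_q(t)=\varepsilon r^{\gamma-1}+r^{1/5}t^{-1/10}\mathcal E_q(t).$$
The preceding bounds give
$$\|w(t)\|_q\lesssim\mathcal E_q(t),\qquad\|Lw(t)\|_q\lesssim e_q(t),\qquad\|P_r(w(t)-w(s))\|_q\lesssim e_q(t)\varrho_r(t-s). \tag{21}$$

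The martingale $\mathsf m_L-\tilde{\mathsf m}_L$ is obtained by applying $L$ to the integrands in (20) and integrating up to time $s$. The symbol of $L$ is supported in $|k|\le1/r$, where (7) supplies a factor $\varepsilon/r$. So (9) gives
$$\|(\mathsf m_L-\tilde{\mathsf m}_L)^\sharp(s)\|_q\lesssim r^{1/2}\big(\varepsilon/r+\mathcal E_q(t)\big)\varrho_r(t-s)^{-1}\lesssim e_q(t)\varrho_r(t-s)^{-1}. \tag{22}$$

**Step 2: one scale.** Let $K$ have order $3/8$. We claim that, for both choices $(q,\omega)=(p,r^{-1/10})$ and $(q,\omega)=(2p,1)$,
$$\|K*(\mathcal N_r-\tilde{\mathcal N}_r)(t)\|_p\lesssim\varepsilon^{3/5}+\omega\big(\varepsilon r^{\gamma-1}+r^{1/5}\mathcal I_t(\mathcal E_q)\big). \tag{23}$$

*Total derivatives.* By (11) and (21), $\|G(P_ru)L_ru-G(P_r\tilde u)L_r\tilde u\|_p\lesssim e_p$. Use (8), noting that $7/8+1/10\le0.98$.

*Brackets.* Bound each of the two separately by Lemma 7(b).

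*Terms $Y$.* By (11) and (19), $|Y(s)|\lesssim r^{7/20}s^{-1/4}$. Hence
$$\|(B(P_ru)-B(P_r\tilde u))[Y](s)\|_p\lesssim r^{7/20}s^{-1/4}\mathcal E_p(s).$$
Expand $Y-\tilde Y$ into products in which exactly one factor is a difference.

If that factor is $L(y-\tilde y)$, its norm is $\lesssim r^{3/4}s^{-3/8}\mathcal E_p(s)$, and the other factor is $\lesssim r^\alpha$ almost surely. Including the prefactor $r^{-1}$, the product has norm $\lesssim r^{1/5}s^{-3/8}\mathcal E_p(s)$.

If that factor is $L(\Psi-\tilde\Psi)$, the other factor involves $y$ or $\tilde y$. Use (22), together with (19) when $q=p$ and with (18) when $q=2p$. The product has norm $\lesssim\omega r^{1/2}(\varepsilon/r+\mathcal E_q(s))s^{-1/3}$. By (8), all these terms satisfy (23).

*Terms $Q$.* Their difference is $\Phi[Q]+B(P_r\tilde u)[Q-\tilde Q]$, where $\Phi=B(P_ru)-B(P_r\tilde u)$. Since $B$ has two bounded derivatives,
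$$|\Phi(t)-\Phi(s)|\lesssim|P_r(w(t)-w(s))|+|P_rw(t)|\,|P_r(\tilde u(t)-\tilde u(s))|.$$
By (15), (19) and (21), Lemma 6 applies to $\Phi[Q]$ with $q_2=q$, $A_1\lesssim\omega$ and $A_2\lesssim e_q$.

For the other term, bilinearity gives
$$r|Q-\tilde Q|\lesssim(\mathsf m_{L_r}-\tilde{\mathsf m}_{L_r})^\sharp\,\mathsf m_{M_r}^\sharp+\tilde{\mathsf m}_{L_r}^\sharp\,(\mathsf m_{M_r}-\tilde{\mathsf m}_{M_r})^\sharp.$$
By (14) and (22), Lemma 6 applies with coefficient $B(P_r\tilde u)$ in either of two ways:

* $(q_1,q_2)=(p,\infty)$, $A_1\lesssim r^{\alpha-1}e_p$ and $A_2\lesssim r^\alpha$, using (19);
* $(q_1,q_2)=(3p/2,3p)$, $A_1\lesssim\varepsilon/r+\mathcal E_{2p}$ and $A_2\lesssim r^\gamma$, using (18).

In every case $A_1A_2\lesssim\omega e_q$. Now (8), with $3/4+1/5=0.95$, completes the proof of (23).

**Step 3: summing the scales.** We have
$$v-\tilde v=S_\varepsilon*(\mathcal N-\tilde{\mathcal N})+(S_\varepsilon-S)*\tilde{\mathcal N}.$$
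By Lemma 5 and Proposition 8, the last term has $[\cdot]_{3/4,p,T}$ norm $\lesssim\varepsilon^{1/2}$. Next,
$$\mathcal N-\tilde{\mathcal N}=\bar F(u)-\bar F(\tilde u)+\int_\varepsilon^1(\mathcal N_r-\tilde{\mathcal N}_r)\frac{dr}r+\Big(\mathcal N^\circ-\tilde{\mathcal N}^\circ-\int_\eta^\varepsilon\tilde{\mathcal N}_r\frac{dr}r\Big).$$
The expression in parentheses contributes $\lesssim\varepsilon^\gamma$, by Proposition 9. By (10) and (21), $[\Theta]_{\alpha,p,t}\lesssim\mathcal I_t(\mathcal E_p)$. Lemma 5 therefore gives
$$\mathcal E_p(t)\lesssim\mathfrak e+\mathcal I_t(\mathcal E_p)+\int_\varepsilon^1\omega\big(\varepsilon r^{\gamma-1}+r^{1/5}\mathcal I_t(\mathcal E_q)\big)\frac{dr}r, \tag{24}$$
where $(q,\omega)$ may be chosen separately for each $r$.

First take $q=p$ for all $r$. Then $\mathcal E_p(t)\lesssim\varepsilon^{-1/10}\mathfrak e+\mathcal I_t(\mathcal E_p)$. Gronwall's lemma gives $\mathcal E_p(T)\lesssim\varepsilon^{-1/10}\mathfrak e$ for every $p$.

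Now take $q=2p$ for $r\le\sqrt\varepsilon$ and insert this preliminary bound. These scales contribute $\lesssim\varepsilon^\gamma+\varepsilon^{1/10}\varepsilon^{-1/10}\mathfrak e\lesssim\mathfrak e$ to (24). For $r>\sqrt\varepsilon$ take $q=p$. These scales contribute $\lesssim\varepsilon^{0.45+\gamma/2}+\mathcal I_t(\mathcal E_p)$. Thus $\mathcal E_p(t)\lesssim\mathfrak e+\mathcal I_t(\mathcal E_p)$, and Gronwall's lemma finishes the proof. ∎

**Lemma 11.** *For every $p$, $\mathbb E\sup_{[0,\tau]\times\mathbb T}|\Xi[\tilde\sigma]-\theta(\tilde u)\zeta_\varepsilon|^p\lesssim\varepsilon^{p/2}$.*

*Proof.* The field $a=\theta(\tilde u)$ is bounded and adapted. By (11) and (19), it is parabolically $\alpha$-Hölder with a deterministic constant. On $[0,\tau]$ we have $\Xi[\tilde\sigma]=\Xi[a]$. Let $Z=\Xi[a]-a\zeta_\varepsilon$.

Let $k_s$ be either of the two kernels in $\Xi$. Its symbol satisfies (7) and has uniformly bounded variation. Hence
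$$\int_0^\infty|k_s|_2^2\,ds\lesssim\varepsilon,\qquad\int_\ell^\infty|k_s|_2^2\,ds\lesssim\varepsilon^2\ell^{-1/2},\qquad|k_s(z)|\lesssim|z|^{-1}\quad(|z|\le\pi).$$
Fix $(t,x)$ and put $t_0=(t-\varepsilon^{3/2})_+$. The integrals over $[0,t_0]$ in $\Xi[a](t,x)$ and $\zeta_\varepsilon(t,x)$ are $O(\varepsilon^{5/8})$ in $L^p(\Omega)$.

The part of $\Xi[a](t,x)-a(t_0,x)\zeta_\varepsilon(t,x)$ coming from $[t_0,t]$ is a stochastic integral with the adapted coefficient $a(s,x')-a(t_0,x)$. Splitting at $|x-x'|=\varepsilon^{1/4}$, its quadratic variation is
$$\lesssim\varepsilon\cdot\varepsilon^{\alpha/2}+\varepsilon^{3/2}\varepsilon^{-1/4}\lesssim\varepsilon^{6/5}.$$
Replacing $a(t_0,x)$ by $a(t,x)$ costs $O(\varepsilon^{3\alpha/4+1/2})$. So $\|Z(t)\|_p\lesssim\varepsilon^{3/5}$.

By (10), $[Z]_{\alpha,p,T}\lesssim1$. Interpolating gives $[Z]_{\alpha/6,p,T}\lesssim\varepsilon^{1/2}$. Apply (4) with $p$ large. ∎

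## 7. Proof of Theorem 1

Lemma 4 gives $|\iota_\varepsilon(t)|_p\lesssim\varepsilon^\beta+|u^0_\varepsilon-u^0|_\infty$ for every $p$, and $|\iota_\varepsilon(t)|_{C^\alpha}\lesssim1$. Also $\|\zeta_\varepsilon(t)\|_p\lesssim\varepsilon^{1/2}$ and $[\zeta_\varepsilon]_{1/2,p,T}\lesssim1$. By interpolation and (4), on $[0,T]\times\mathbb T$,
$$\sup|\iota_\varepsilon|\lesssim\big(\varepsilon^\beta+|u^0_\varepsilon-u^0|_\infty\big)^{1-\kappa},\qquad\sup|\zeta_\varepsilon|=O_{\mathbb P}(\varepsilon^{1/2-\kappa}). \tag{25}$$
So it suffices to prove (3).

By the Fact, we can choose $\eta=\eta(\varepsilon)\le\varepsilon$ with $\mathbb P(\sup_{\mathcal D}|\tilde u-\bar u|>\varepsilon)\le\varepsilon$. Proposition 10, (4) and Lemma 11 then give (3) on $[0,\tau]\times\mathbb T$, for any stopping times $\tau\le\bar\tau$ satisfying (S1) for both schemes and (S2), with fixed $R_1,R_2$. It remains to find such times with $\tau=\bar\tau$ with high probability.

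Return to the unstopped fields and fix $\vartheta>0$. By (10), (4) and the Fact, there is $R_1$ such that, for every $\varepsilon$, with probability at least $1-\vartheta$,
$$|\Psi|_{0.46;T}<R_1,\qquad|\tilde\Psi|_{0.46;T}<R_1,\qquad|\bar u-Su^0|_{0.46;\bar\tau}<R_1. \tag{26}$$
Let $\tau_1$ be the minimum of $\bar\tau$ and the first time at which the $0.46$-seminorm of $\Psi$ or $\tilde\Psi$ reaches $R_1$, or that of $v$ or $\tilde v$ reaches $3R_1$. All seminorms used here are continuous in $t$, because for fixed mesh the paths have higher Hölder exponents. So $\tau_1$ satisfies (S1).

By Proposition 8 and (4), there is $R_2$ such that, with probability at least $1-\vartheta$,
$$|v|_{0.95;\tau_1}<R_2,\qquad|\tilde v|_{0.95;\tau_1}<R_2. \tag{27}$$
Let $\tau$ be the minimum of $\tau_1$ and the first time at which one of these two seminorms reaches $R_2$. Then (S1) and (S2) hold.

Write $v=(\bar u-Su^0)-\Psi+o_\varepsilon$, where $o_\varepsilon=u-\bar u-\iota_\varepsilon$. By what we have proved and by (25), $o_\varepsilon\to0$ uniformly on $[0,\tau]\times\mathbb T$ in probability. Treat separately pairs of points at distance below and above $\rho$. On the events (26) and (27), this gives
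$$|v|_{0.46;\tau}\le\max\Big(R_2\rho^{0.49},\ 2R_1+2\rho^{-0.46}\sup_{[0,\tau]\times\mathbb T}|o_\varepsilon|\Big).$$
Fix $\rho$ with $R_2\rho^{0.49}<R_1$. The right-hand side is then below $3R_1$ with probability tending to $1$. The same argument applies to $\tilde v$, with $\tilde u-\bar u$ in place of $o_\varepsilon$.

Thus, with probability at least $1-2\vartheta-o(1)$, no threshold has been reached at time $\tau$, and so $\tau=\bar\tau$. Since $\vartheta$ is arbitrary, (3) follows. ∎

## 8. Proofs of Theorem 2 and Corollary 3

Put $a_\varepsilon=\sqrt{6\varepsilon\log(1/\varepsilon)}$. We use the standard Gaussian inequalities of Dudley, Borell–TIS and Sudakov–Fernique [11].

**Lemma 12.** *Suppose $\varsigma_\varepsilon\to\varsigma$ along a sequence $\varepsilon\to0$. For every unit vector $e$ and every nondegenerate rectangle $\mathcal R\subset[0,T]\times\mathbb T$, we have $a_\varepsilon^{-1}\sup_{\mathcal R}e\cdot\zeta_\varepsilon\to\varsigma$ in probability.*

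*Proof.* The field $g=\varepsilon^{-1/2}e\cdot\zeta_\varepsilon$ is centred Gaussian. With $\kappa_s(k)=h(\varepsilon k)e^{-s\lambda_k}-e^{-sk^2}$,
$$\mathbb E\,g(t,x)g(t+\ell,x')=\frac1{2\pi\varepsilon}\sum_{k\neq0}e^{\mathrm ik(x-x')}\int_0^t\kappa_s(k)\kappa_{s+\ell}(k)\,ds.$$
In particular the variance is at most $\varsigma_\varepsilon^2$. The symbol $\kappa_s$ satisfies the bound (7). So for $\ell>0$ the covariance is $O(\varepsilon\ell^{-1/2})$. For $\ell=0$ it is $c_\varepsilon(x-x')+O(\varepsilon t^{-1/2})$, where
$$c_\varepsilon(x)=\frac\varepsilon{2\pi}\sum_{k\ne0}\varphi(\varepsilon k)e^{\mathrm ikx},\qquad c_\varepsilon(0)=\varsigma_\varepsilon^2,\qquad|c_\varepsilon|_2^2\lesssim\varepsilon.$$

*Upper bound.* By (10) and stationarity in $x$, increments of $g$ over parabolic distance $d$ have variance $\lesssim d/\varepsilon$. Cover $\mathcal R$ by $O(\varepsilon^{-3})$ boxes of size $\varepsilon^2\times\varepsilon$. By Dudley's bound, the expected supremum of $g$ on each box is $O(1)$. Fix $\vartheta>0$. By the Borell–TIS inequality, this supremum exceeds $(\varsigma+\vartheta)\sqrt{6\log(1/\varepsilon)}$ with probability $o(\varepsilon^3)$. A union bound concludes. Applied to $\pm g$, this also settles the case $\varsigma=0$.

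*Lower bound.* Let $0<\vartheta<\varsigma^2/3$, and shrink $\mathcal R$ so that it stays away from $t=0$. The set $\{|c_\varepsilon|>\vartheta\}$ has measure $\lesssim\varepsilon/\vartheta^2$. A greedy choice therefore gives at least $c_\vartheta\varepsilon^{-1}$ points in the spatial side of $\mathcal R$ with $|c_\varepsilon(x-x')|\le\vartheta$ for distinct $x,x'$. Choose also at least $c_\vartheta\varepsilon^{-2}$ times in the temporal side, spaced by a sufficiently large multiple of $\varepsilon^2$.

For small $\varepsilon$, the values of $g$ at distinct points of the product grid have mean square distance at least $2(\varsigma^2-3\vartheta)$. By Sudakov–Fernique comparison with independent variables, their maximum has expectation at least
$$(1-o(1))\,(\varsigma^2-3\vartheta)^{1/2}\sqrt{6\log(1/\varepsilon)}.$$
By Gaussian concentration its fluctuations are $O_{\mathbb P}(1)$. Let $\vartheta\to0$. ∎

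**Proof of Theorem 2.** By (3) and (25),
$$\sup_{\mathcal D}|u_\varepsilon-\bar u-\theta(\bar u)\zeta_\varepsilon|=O_{\mathbb P}(\sqrt\varepsilon),$$
and $\sqrt\varepsilon=o(a_\varepsilon)$. So it suffices to study $\theta(\bar u)\zeta_\varepsilon$.

Every sequence $\varepsilon\to0$ has a subsequence along which $\varsigma_\varepsilon\to\varsigma$ and the convergence in Lemma 12 is almost sure, simultaneously for $[0,T]\times\mathbb T$, all rational rectangles, and a countable dense set of unit vectors. Finite nets of the sphere give $a_\varepsilon^{-1}\sup|\zeta_\varepsilon|\to\varsigma$. The convergence in Lemma 12 then extends to all unit vectors. It follows that
$$\limsup a_\varepsilon^{-1}\sup_{\mathcal D}|\theta(\bar u)\zeta_\varepsilon|\le\varsigma\max_{\mathcal D}|\theta(\bar u)|_{\rm op}.$$

For the reverse inequality, fix an outcome. Let $\theta_*$ be a value of $\theta(\bar u)$ on $\mathcal D$ with maximal operator norm, and let $e$ be a top right singular vector of $\theta_*$. Since $\bar\tau>0$ and $\bar u$ is continuous, there is a rational rectangle in $\mathcal D$ on which $|\theta(\bar u)-\theta_*|_{\rm op}\le\vartheta$. On this rectangle,
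$$|\theta(\bar u)\zeta_\varepsilon|\ge|\theta_*|_{\rm op}\,e\cdot\zeta_\varepsilon-\vartheta|\zeta_\varepsilon|.$$
So the lower limit is at least $\varsigma(|\theta_*|_{\rm op}-\vartheta)$. Let $\vartheta\to0$. The subsequence criterion gives convergence in probability. ∎

**Proof of Corollary 3.** Let $u_N$ be the Galerkin scheme with $\varepsilon=1/N$, central differences, reaction term $\bar F$ and initial value $u^0$. It is measurable with respect to the $\sigma$-field $\mathcal G_N$ generated by the modes $|k|\le N$, while $\zeta_\varepsilon$ is independent of $\mathcal G_N$.

Let $R\to\infty$ in Theorem 1 and use (25). With probability tending to $1$, $u_N$ exists on $[0,T]$, and uniformly on $[0,T]\times\mathbb T$,
$$\hat u_N-\bar u=(\hat u_N-u_N)+\theta(u_N)\zeta_\varepsilon+O_{\mathbb P}(N^{-1/2}).$$
Conditionally on $\mathcal G_N$, the field $\theta(u_N)\zeta_\varepsilon$ is centred Gaussian. Anderson's inequality [12] states that translating a symmetric convex set cannot increase its centred Gaussian measure. So for every $\mathcal G_N$-measurable level $A$,
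$$\mathbb P\big(\sup|\hat u_N-u_N+\theta(u_N)\zeta_\varepsilon|\le A\big)\le\mathbb P\big(\sup|\theta(u_N)\zeta_\varepsilon|\le A\big).$$
Take $A=\sqrt{3\log N/(\pi N)}\,\big(\sup|\theta(u_N)|_{\rm op}-\vartheta/2\big)$. The right-hand side tends to $0$ by Theorem 2. Since $u_N\to\bar u$ uniformly in probability, the corollary follows. ∎
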